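# Minimum aberration quaternary code designs with complementary sets of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukerjee and Tang characterized minimum aberration quaternary code (QC) designs in $N$ runs when the number $q$ of factors is within order $\sqrt N$ of its maximum, and asked for an extension to larger complementary sets. We give the extension for sets of every size. The minimum of $A_3$ is found for every $q$, together with all designs attaining it. For every $q>5N/16$, the minimum aberration problem is reduced exactly to a smaller problem of resolution at least four. The results cover both parities of $q$, both families of run sizes and arbitrary projections of QC designs. We deduce that QC designs have strictly less aberration than all regular designs in infinitely many cases with $q>N/2$. For $N/2\le q\le 9N/16$, their value of $A_3$ is the least possible among all orthogonal arrays.

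*Key words:* Complementary set, Gray map, Kerdock code, minimum aberration, sum-free set.

## 1. Introduction

Two-level fractional factorial designs are a standard tool for screening many factors in few runs. Regular fractions are the best understood, but a nonregular fraction of the same size can have higher resolution and less aberration. Among the most tractable nonregular fractions are the quaternary code (QC) designs of Xu and Wong [21], which are binary images of linear codes over $Z_4$. The tables in [21] go up to 256 runs and 64 factors, and the theory in [13, 14, 22] treats fractions of size at least $1/64$.

Mukerjee and Tang [12] studied the opposite extreme. A QC design in $N=2^{2n}$ or $2^{2n-1}$ runs has at most $N-2^n$ factors, and they characterized those with minimum aberration (MA) when $q\ge N-2^{n+1}$. Their argument rests on a third-moment bound that is not attainable for smaller $q$. They left open the problem of finding attainable bounds and extending the theory.

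The present article solves this problem. Theorem 1 gives the attainable bound for every $q$ and describes all cases of equality. Theorems 2 and 3 characterize MA QC designs for every $q>5N/16$. For 256 runs the range thus grows from 224–240 factors to 81–240, and for 1024 runs from 960–992 to 321–992. Section 4 gives explicit designs. Section 5 shows that the comparison with regular designs in [12], where QC designs tie or lose narrowly on aberration, is reversed in infinitely many cases. It also compares QC designs with arbitrary orthogonal arrays.

The corresponding theory for regular designs is due to Chen and Hedayat [5], Tang and Wu [17], Butler [2] and Chen and Cheng [4], with the threshold $5N/16$ coming from Davydov and Tombak [6]. In additive language, Samotij and Sudakov [15] determined the subsets of $Z_2^m$ of each size with the fewest additive triples. For other abelian groups of even order $N$, they did so for sizes up to $N/2+N/164$. Our Lemma 2 follows their plan of combining an extreme eigenvalue with induction, and our Lemma 3 uses characters and Kneser's theorem, as is customary for sum-free sets [8]. The new difficulty in both lemmas is the presence of characters of order four.

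We recall the criteria [7, 16]. A design $D$ is an $N\times q$ matrix with entries $\pm1$. The *aliasing index* of a set of columns is the absolute value of the mean of their entrywise product, and $A_k(D)$ is the sum of the squared aliasing indices of all sets of $k$ columns. A design has MA in a class if it sequentially minimizes the *wordlength pattern* (WLP) $(A_1,A_2,\ldots)$ in that class. If $r$ is the least index with $A_r>0$, the *resolution* is $r+1$ minus the largest aliasing index of $r$ columns. A design is *even* if $A_k=0$ for all odd $k$.

## 2. Quaternary code designs with at least $N/2$ factors

### 2.1. Preliminaries

Let $G=Z_4^a\times Z_2^b$, and write
$$N=|G|,\qquad n=a+b,\qquad H=\{g\in G:2g=0\},$$
so that $|H|=2^n$. Index the runs by the $N$ characters $\chi$ of $G$. Each $g\in G$ defines a column $x_g$ with entries
$$x_g(\chi)=\operatorname{Re}\chi(g)+\operatorname{Im}\chi(g)=\omega\chi(g)+\bar\omega\chi(-g),\qquad \omega=(1-\mathrm i)/2. \tag{1}$$
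If $\chi(g)=\mathrm i^z$, then $(x_g(\chi),x_{-g}(\chi))$ is the Gray image of $z\in Z_4$. By the orthogonality of characters, the $N$ columns form a Hadamard matrix in which $x_0$ is constant. Also, $x_{g+h}=x_gx_h$ for $h\in H$, and in particular $x_gx_{-g}=x_{2g}$.

For $T\subset G\setminus\{0\}$, let $D(T)$ be the design with columns $x_g$, $g\in T$, and write $A_k(T)$ for $A_k(D(T))$. It is an orthogonal array of strength two. If $T$ lies in a subgroup $K$, then $D(T)$ consists of replicates of the design defined over $K$, so $A_k(T)$ does not depend on the ambient group. The choice $a=0$ gives the regular designs.

Now let $a\ge1$. Call $T$ *symmetric* if $T=-T$, and *paired* if $-g\notin T$ for at most one $g\in T$. A *QC design over $G$* is a design $D(T)$ with $T\subset G\setminus H$ paired. The designs of [12, 21] in $2^{2n}$ and $2^{2n-1}$ runs are those over $Z_4^n$ and $Z_4^{n-1}\times Z_2$, respectively. There $T$ consists of the columns of the generator matrix and their negatives, with one element removed when $q$ is odd.

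We also consider *QC projections*, for which $T\subset G\setminus H$ is arbitrary. They too have resolution at least 3.5, as the proof of Theorem 1 shows. Theorems 2 and 3 hold for QC designs and for QC projections, with the same class understood throughout each statement.

### 2.2. The MA criterion and complementary sets

For a design with rows $\theta_1',\ldots,\theta_N'$, put $\mu_k=N^{-2}\sum_{i,j}(\theta_i'\theta_j)^k$. This is the sum, over ordered $k$-tuples of columns, of the squared mean of their product. Hence, as in [19],
$$\mu_k=k!\,A_k+\sum_{l<k}c_{kl}A_l,\qquad A_0=1, \tag{2}$$
where $c_{kl}$ depends only on $k$, $l$ and $q$. For strength two, $\mu_3=6A_3$ and $\mu_4=24A_4+3q^2-2q$.

For $C\subset G$, write $\hat C(\chi)=\sum_{g\in C}\chi(g)$, and let $\nu(C)$ be the number of ordered triples in $C^3$ with sum zero. If $T$ is symmetric, then rows $\chi$ and $\chi'$ of $D(T)$ have scalar product $\hat T(\chi\bar\chi')$. Therefore
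$$\mu_k(T)=N^{-1}\sum_\chi\hat T(\chi)^k,\qquad 6A_3(T)=\nu(T). \tag{3}$$
Put $\phi_m(c)=m^2-3mc+3c^2$. If $C$ is a $c$-subset of a group $K$ of order $m$, inclusion–exclusion gives
$$\nu(C)+\nu(K\setminus C)=\phi_m(c). \tag{4}$$

The next lemma carries the moment method of [2] over to the present setting.

**Lemma 1.** (a) *Let $K$ be a subgroup of order $M$, let $T_0\subset K\setminus\{0\}$ have $t$ elements, and let $T=(G\setminus K)\cup T_0$. With $c=M-t$ and $q=N-c$,*
$$\mu_k(T)-\mu_k(T_0)=\frac{q^k-(-c)^k}{N}-\frac{t^k-(-c)^k}{M}.$$

(b) *Let $E$ be the complement of a subgroup of index two, and partition $E$ into sets $T$ and $U$ of sizes $q$ and $u$. Then $D(T)$ and $D(U)$ are even, and $\mu_k(T)-\mu_k(U)=2(q^k-u^k)/N$ for even $k$.*

We call $T_0$ the *core* of the design in (a). Consider two designs of that form with the same $N$, $M$ and $t$. By (2), their WLPs first differ at the same index, and by the same amount, as the WLPs of their cores. The same holds in (b), with $U$ in place of the core. The two designs may come from different groups, so one of them may be regular.

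### 2.3. Characterization of MA designs

By (3) and (4), minimizing $A_3(T)$ over symmetric $T$ amounts to maximizing $\nu(G\setminus T)$. The following lemma solves this problem.

**Lemma 2.** *Let $C$ be a symmetric subset of $G$ with $c\ge1$ elements, and let $M$ be the power of two with $M/2<c\le M$. Then $\nu(C)\le\phi_M(c)$. Equality holds only if $C$ lies in a subgroup of order $M$.*

**Theorem 1.** *Let $1\le q\le N-2^n$ and $c=N-q$, and let $M$ be the power of two with $M/2<c\le M$.*

(a) *Every $q$-subset $T$ of $G\setminus H$ satisfies*
$$A_3(T)\ge\frac{(N-M)(N+M-3c)}6. \tag{5}$$

(b) *Equality holds if and only if $G\setminus T$ lies in a subgroup $K$ of order $M$ and $A_3(T\cap K)=0$.*

(c) *Equality is attained by a QC design for every such $q$.*

The right side of (5) is also the minimum of $A_3$ over regular designs [5, 15]. In the notation of [12], with $N=4^n$ and $c=2^n+2(v-s)$, the bound reads $F_3\le N\{\phi_M(c)-N\}$. For $M=2^{n+1}$ this is Theorem 1 of [12], and the odd case gives its Theorem 3.

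**Theorem 2.** *Let $N/2\le q\le N-2^n$. With $c$ and $M$ as in Theorem 1, write $M=N/2^j$ and $t=M-c$. A design $D(T)$ with $q$ factors has MA if and only if*
$$T=(G\setminus K)\cup T_0,$$
*where $K\supset H$ is a subgroup of order $M$ and $T_0\subset K\setminus H$ gives an MA design with $t$ factors over $K$. Every such $K$ is isomorphic to $Z_4^{a-j}\times Z_2^{b+j}$, and one may take for $K$ the vectors whose first $j$ entries are even.*

Since $t<M/2$, an MA core has resolution at least four. For $N=4^n$ and $N/2\le q<3N/4$, the core is an ordinary MA QC design in $N/2$ runs. For instance, each 128-run design in [21] yields a 256-run design with 128 more factors, and the larger design has MA exactly when the smaller one does.

The range treated in [12] is $M\le2^{n+1}$. There $K\setminus H$ is empty or a single coset of $H$. By Lemma 1(b), Theorem 2 then says that the deleted columns must themselves have MA. Theorems 2 and 4 of [12] express this condition through a regular design.

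## 3. Quaternary code designs with at most $N/2$ factors

The results of this section apply both to designs with $q\le N/2$ and to the cores in Theorem 2. Call the complement of a subgroup of index two an *odd coset*. Let $E_1$ be the odd coset of vectors with odd first entry.

**Lemma 3.** *If $T\subset G$ is symmetric, $\nu(T)=0$ and $|T|>5N/16$, then $T$ lies in an odd coset.*

**Theorem 3.** *Let $5N/16<q\le N/2$ and $u=N/2-q$.*

(a) *Every $q$-subset $T$ of $G\setminus H$ with $A_3(T)=0$ lies in an odd coset.*

(b) *Consider all pairs $(E,U)$ such that $E$ is an odd coset, $E\cap H\subset U\subset E$ and $|U|=u$. For QC designs, require also that $U$ be paired. Then $D(T)$ has MA if and only if $T=E\setminus U$ for a pair that sequentially minimizes the WLP of $D(U)$.*

(c) *If $b=0$ or $u<2^{n-1}$, it suffices to take $E=E_1$.*

**Example 1.** The threshold $5N/16$ is sharp whenever $a\ge3$. Map $G$ onto $Z_4\times Z_2^2$ by keeping the first entry and reducing the next two mod 2. Let $T$ be the preimage of
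$$\{(\pm1,0,0),\ (0,1,0),\ (0,0,1),\ (2,1,1)\}.$$
Then $T\subset G\setminus H$ and $q=5N/16$. The character sums of the five-element set are $5$, $1$ and $-3$, with multiplicities 1, 10 and 5. By (3), $A_3(T)=0$ and $N\mu_4(T)=1.664\,q^4$. Every $q$-subset of an odd coset has $N\mu_4\ge2q^4$, because its rows come in opposite pairs. Thus no MA design with $5N/16$ factors lies in an odd coset.

**Example 2.** Let $n\ge4$ be even, $G=Z_4^n$ and $u=2^n$. The quaternary Kerdock code [9] has a generator matrix whose $u/2$ columns have first entry 1 and are distinct mod 2. Let $U$ consist of these columns and their negatives, and let $\varepsilon$ be the character that equals $-1$ exactly on $E_1$. The Kerdock weight distribution [9] states that $\hat U$ equals $\pm u$ at $1$ and $\varepsilon$, vanishes at $2u-2$ characters, and equals $\pm\sqrt u$ at all others. By (3), $A_4(U)=0$.

Let $U'\subset E_1$ be any symmetric $u$-set with $A_4(U')=0$. Two pairs $\pm g$, $\pm g'$ in one coset of $H$ would form a fully aliased set of four columns. So $U'$ has one pair in each of the $u/2$ cosets in $E_1$. It follows that $\hat U'$ vanishes at the $2u-2$ characters $\chi\ne1,\varepsilon$ with $\chi^2\in\{1,\varepsilon\}$. By (3), the means of $\hat U'^2$ and $\hat U'^4$ over the other characters $\chi\ne1,\varepsilon$ are $u$ and $u^2$. Hence $\hat U'^2=u$ at all of them, and $U'$ has the same WLP as $U$.

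By Theorem 3, $E_1\setminus U$ gives an MA QC design with $N/2-2^n$ factors. The first case has 112 factors and 256 runs.

## 4. Explicit designs from regular fractions

When the core or the set $U$ is small, it can be read off from a regular design. Identify $G/H$ with $Z_2^a$ by reducing the first $a$ entries mod 2.

**Proposition 1.** *Let $t\le2n$ and $s=\lfloor t/2\rfloor$. Choose nonzero $\beta_1,\ldots,\beta_s\in Z_2^a$, with repetitions allowed, so that the regular design $d$ with these columns has MA.*

(a) *There are $g_1,\ldots,g_{\lceil t/2\rceil}\in G\setminus H$, linearly independent modulo $2G$, with $g_l+H=\beta_l$ for $l\le s$. The set $T$ consisting of $\pm g_1,\ldots,\pm g_s$, together with $g_{s+1}$ if $t$ is odd, gives an MA QC design over $G$. It is even, and $A_{2k}(T)=A_k(d)$.*

(b) *If the $\beta_l$ are restricted to have first entry 1 and the $g_l$ to lie in $E_1$, the same construction has MA among paired $t$-subsets of $E_1$.*

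Part (a) supplies cores for Theorem 2, and part (b) supplies sets $U$ for Theorem 3(c).

**Example 3.** Let $G=Z_4^4$ and $q=200$, so that $M=64$, $j=2$ and $t=8$. Here $K\cong Z_4^2\times Z_2^2$, and $d$ uses all three nonzero vectors of $Z_2^2$, one of them twice. An MA QC design consists of the 192 vectors with an odd entry in one of the first two positions, together with
$$\pm(0,0,1,0),\quad\pm(2,0,1,0),\quad\pm(0,0,0,1),\quad\pm(0,2,1,1).$$
It has $A_3=4864$. The same core gives an MA QC design with 72 factors and 128 runs.

For QC projections the link with regular designs is closer still.

**Proposition 2.** *Let $a=1$ or $2$. If $T\subset G\setminus H$ lies in an odd coset, then $D(T)$ is an even regular design, possibly replicated. Moreover, $D(E_1)$ is the maximal even regular design.*

The maximal even design contains every even regular design of its run size [4]. So when $M=2^{n+1}$ in Theorem 2, the core of an MA QC projection is an MA even regular design. When $M\le2^{n+2}$ and $t>5M/16$, the core of an MA regular design is even [6]. In that case, by Theorem 3, an MA QC projection has exactly the WLP of an MA regular design.

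**Example 4.** For $N=256$ and $q=228$, the MA QC design in [12] has $A_4=434{,}057$, against $434{,}056$ for the MA regular design. Here $M=32$ and $t=4$, and by Proposition 2 a QC projection can have a full factorial as its core. This projection matches the entire WLP of the MA regular design and has resolution 3.5.

## 5. Comparison with other designs and concluding remarks

By Theorem 1, MA QC designs and MA regular designs always have the same $A_3$. By Lemma 1, the rest of the comparison is decided by their cores. The QC design can be the better one.

**Theorem 4.** *Let $n\ge6$ be even. Suppose that $N=4^n$ and $q=3N/4-2^n$, or that $N\in\{4^n,2^{2n-1}\}$ and $q=N/2-2^n$. Then an MA QC design has the same $A_3$ as an MA regular design, and strictly smaller $A_4$.*

The case $N=4^n$, $q=N/2-2^n$ also follows from the nonexistence of linear codes with the Preparata parameters [1]. The other two cases use a subcode of index two in the Kerdock code and need a separate argument.

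The reversal also occurs at a practical run size. The shortened octacode gives a symmetric 14-set $W\subset Z_4^3$ whose character sums are $14$, $2$, $-2$ and $-6$, with multiplicities 1, 42, 7 and 14. By (3), the core $W\times Z_2$ has $A_3=0$ and $A_4=203$. The best regular design with 28 factors and 128 runs has $A_4=210$ [20]. With 156 factors and 256 runs, the resulting QC design therefore has $A_3=1792$ and $A_4=109{,}739$, while the MA regular design has the same $A_3$ and $A_4=109{,}746$.

It is natural to ask whether (5) holds for all orthogonal arrays. Butler [3] proved optimality among all designs in many cases with at most 96 runs. The following bound is valid for every run size.

**Theorem 5.** *Every two-level orthogonal array of strength two with $N$ runs and $q$ factors, where $N/2\le q\le9N/16$, satisfies*
$$A_3\ge N(2q-N)/8.$$

This is (5) with $M=N/2$. In this range, therefore, MA QC designs sequentially minimize $(A_1,A_2,A_3)$ among all two-level designs.

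Two limitations remain. We have not decided whether (5) holds for all orthogonal arrays when $q>9N/16$. Also, Theorems 2 and 3 do not give the optimal core in closed form for every $t$. Since Theorem 2 is an equivalence, such a formula would solve the general MA problem at resolution four or more, whose regular counterpart is also open.

## Appendix: Proofs

**Proof of Lemma 1.** (a) Apply the Hadamard property over $G$ and over $K$. Rows $\chi$ and $\chi'$ of $D(T)$ have scalar product $q$ if $\chi=\chi'$, and $t-M=-c$ if they are distinct but agree on $K$. In both cases the scalar product in $D(T_0)$ is $t$. These cases make up fractions $1/N$ and $1/M-1/N$ of all ordered pairs. In every other case the scalar products in the two designs coincide.

(b) Let $\varepsilon$ be the character that equals $-1$ exactly on $E$. Row $\chi\varepsilon$ of $D(E)$ is the negative of row $\chi$, so both designs are even. All other pairs of distinct rows of $D(E)$ are orthogonal, so their scalar products in $D(T)$ and $D(U)$ differ only in sign. $\square$

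**Proof of Lemma 2.** We have
$$\phi_{2m}(c)-\phi_m(c)=3m(m-c). \tag{A.1}$$
Thus $M$ minimizes $\phi_m(c)$ over powers of two, and the lemma implies $\nu(C)\le\phi_m(c)$ for every power of two $m$.

We use induction on $N$. The case $c=1$ is immediate, and the case $N=M$ follows from (4). Suppose that $N\ge2M\ge4$ and $\nu(C)\ge\phi_M(c)$. By (4), it suffices to show that $C$ lies in a subgroup of order $M$.

Put $y=c-M/2>0$ and $t=M-c$, so that $y+t=M/2$ and $c^2-\phi_M(c)=2yt$. Choose $\chi\ne1$ maximizing the real number $\hat C(\chi)$, and write $\hat C(\chi)=c-\delta$. Parseval's identity gives
$$N\nu(C)=\sum_\psi\hat C(\psi)^3\le c^3+(c-\delta)c(N-c)=Nc^2-\delta c(N-c).$$
Since $4yt\le M^2/4$ and $t\le M/2$, it follows that
$$\delta\le\frac{2Nyt}{c(N-c)}\le\frac{4Myt}{M^2-t^2}\le\frac M3. \tag{A.2}$$

Let $L$ be the subgroup of index two containing $\ker\chi$. Put $C_0=C\cap L$, $C_1=C\setminus L$ and $r=|C_1|$. If $r=0$, induction applies in $L$, so assume $r>0$. Then
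$$\nu(C)=\nu(C_0)+3\rho,$$
where $\rho$ counts the pairs in $C_1^2$ with sum in $C_0$. We claim that
$$r\le\delta,\qquad\rho\le r^2,\qquad\rho\le r\delta/2. \tag{A.3}$$

The second inequality is trivial. If $\chi$ is real, then $\delta=2r$ and the other two follow. If $\chi$ has order four, let $z$ count the elements of $C$ with $\chi=-1$, so that $\delta=r+2z$. By symmetry, $\chi=\mathrm i$ on exactly half of $C_1$. Hence $r^2/2$ pairs in $C_1^2$ have different values of $\chi$. Every other pair has a sum with $\chi=-1$, and at most $rz$ of those pairs are counted by $\rho$. Thus $\rho\le r^2/2+rz=r\delta/2$, proving (A.3).

By (A.2) and (A.3), $r\le M/3$, so $C_0$ is nonempty. By induction, $\nu(C_0)$ is at most both $\phi_M(c-r)$ and $\phi_{M/2}(c-r)$. Now $\phi_M(c-r)-\phi_M(c)=3r(r-2y)$. Together with (A.1) and $\nu(C)\ge\phi_M(c)$, this gives
$$0\le r(r-2y)+\rho, \tag{A.4}$$
$$0\le r(r-2y)+\rho-\tfrac M2(r-y). \tag{A.5}$$

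Suppose that $M/4\le r\le M/3$. As $\rho\le rM/6$, the right side of (A.5) is at most
$$r(r-M/3)-2y(r-M/4).$$
Both terms are nonpositive, and they cannot both vanish. This is a contradiction.

Hence $r<M/4$. With $\rho\le r^2$, (A.4) gives $r\ge y$. Similarly, (A.5) gives $(r-y)(r-M/4)\ge0$, and so $r\le y$. Thus $r=y$ and equality holds throughout. This means that $|C_0|=M/2$, $\nu(C_0)=|C_0|^2$ and $\rho=r^2$. So $C_0$ is a subgroup and $C_1+C_1\subset C_0$. For any $g\in C_1$, the set $C_0\cup(g+C_0)$ is then a subgroup of order $M$ containing $C$. $\square$

**Proof of Theorem 1.** Expand the product of three columns $x_{g_1},x_{g_2},x_{g_3}$, with distinct $g_l\notin H$, by means of (1). A term has nonzero mean only if the corresponding relation $\pm g_1\pm g_2\pm g_3=0$ holds. Since $2g_l\ne0$, there is at most one such relation up to overall sign. There is none if two of the $g_l$ are opposite. As $2\operatorname{Re}\omega^3=-1/2$ and $2\operatorname{Re}\omega^2\bar\omega=1/2$, the aliasing index is $1/2$ when a relation holds and $0$ otherwise. Hence
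$$A_3(T)=\frac14\sum\ \prod_{l=1}^3|T\cap\{\pm g_l\}|, \tag{A.6}$$
where the sum is over unordered triples of distinct pairs $\{\pm g_l\}$ admitting a relation.

(a) Form a random symmetric set $T^*$ as follows. Independently for each $g\in T$ with $-g\notin T$, either add $-g$ or remove $g$, with equal probability. Put $C^*=G\setminus T^*$ and $c^*=|C^*|$. Then $c^*$ has mean $c$, and by (A.6), $A_3(T^*)$ has mean $A_3(T)$. By (3), (4), (A.1) and Lemma 2,
$$6A_3(T^*)=\phi_N(c^*)-\nu(C^*)\ge\phi_N(c^*)-\phi_M(c^*)=(N-M)(N+M-3c^*).$$
Taking means proves (5).

(b) Equality in (5) forces equality above for every outcome, including $T^*=T\cap(-T)$. For this outcome, $c^*\ge c>M/2$ and $\nu(C^*)=\phi_M(c^*)$. If $c^*>M$, then $\nu(C^*)\le\phi_{2M}(c^*)<\phi_M(c^*)$, which is impossible. So Lemma 2 places $C^*$, and hence $G\setminus T$, in a subgroup $K$ of order $M$.

Whenever $G\setminus T\subset K$ and $|K|=M$, Lemma 1(a) with $k=3$ gives
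$$6A_3(T)=(N-M)(N+M-3c)+6A_3(T\cap K).$$
This proves both directions.

(c) If $c=2^n$, take $K=H$. Otherwise, choose subgroups $K\supset L\supset H$ of orders $M$ and $M/2$. Take as core any paired subset of $K\setminus L$ with $M-c$ elements. It is even by Lemma 1(b). $\square$

**Proof of Theorem 2.** By Theorem 1, an MA design has the form $(G\setminus K)\cup T_0$ with $|K|=M$. Here $K\supset H$, because $T\cap H$ is empty. The group $K$ satisfies $4K=0$ and has exactly $2^n$ elements of order at most two, so it is isomorphic to $Z_4^{a-j}\times Z_2^{b+j}$. Thus every choice of $K$ offers the same cores. The set $T$ is paired if and only if $T_0$ is. By Lemma 1(a) and (2), the designs of this form are ranked exactly as their cores are. $\square$

**Proof of Lemma 3.** We use Kneser's theorem [10] in the following form. If $X$ and $Y$ are nonempty subsets of a finite abelian group and $P=\{g:X+Y+g=X+Y\}$ is the stabilizer of $X+Y$, then
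$$|X+Y|\ge|X+P|+|Y+P|-|P|.$$
Note also that $T+T$ is disjoint from $T$.

Put $q=|T|$, and choose $\chi\ne1$ minimizing $\lambda=\hat T(\chi)$. Then $0=N\nu(T)\ge q^3+\lambda q(N-q)$, so
$$-\lambda\ge\frac{q^2}{N-q}>\frac{5q}{11}>\frac N8. \tag{A.7}$$

*Suppose that $\chi$ has order four.* Let $T_l=\{g\in T:\chi(g)=\mathrm i^l\}$ for $0\le l\le3$. By (A.7), $|T_2|-|T_0|>N/8$. Thus $T_2$ fills more than half of its coset of $\ker\chi$, so $T_2+T_2=\ker\chi$ and $T_0$ is empty. Since $q>N/4$, the sets $T_1$ and $T_3=-T_1$ are nonempty.

Let $P\subset\ker\chi$ be the stabilizer of $T_1+T_2$. The sets $T_1+T_2$ and $T_3+P$ are disjoint and lie in one coset of $\ker\chi$. Kneser's theorem gives $N/4\ge q-|P|$. Hence $|P|>N/16$, and so $|P|\ge N/8$. But then $T_2+P$ is a whole coset of $\ker\chi$, and therefore so is $T_1+T_2$. This contradicts $T_3\ne\emptyset$.

*Therefore $\chi$ is real.* Put $L=\ker\chi$, and now let $T_0=T\cap L$ and $T_1=T\setminus L$. We may assume that $T_0\ne\emptyset$. By (A.7),
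$$|T_1|=(q-\lambda)/2>8q/11>5N/22.$$
Let $P\subset L$ be the stabilizer of $T_1+T_1$. As this sumset lies in $L\setminus T_0$, Kneser's theorem gives
$$|P|\ge|T_0|+2|T_1+P|-N/2. \tag{A.8}$$
In particular, $|P|\ge q+|T_1|-N/2>7N/176>N/32$, and so $|P|\ge N/16$.

Since $T_1+T_1\ne L$, we have $|T_1+P|\le N/4$. This size is a multiple of $N/16$ exceeding $5N/22$, so it equals $N/4$. Now (A.8) gives $|P|\ge|T_0|\ge q-N/4>N/16$. Thus $|P|=N/8$ or $N/4$.

If $|P|=N/8$, the image of $T_1$ in $G/P$ is a symmetric set $\{g,g'\}$ with two elements. Either $g'=-g$ or $2g=2g'=0$. In both cases $2(g-g')=0$, so translation by $g-g'$ preserves the image. The stabilizer of $T_1+T_1$ is then larger than $P$, a contradiction.

Hence $|P|=N/4$, and $T_1+P$ is a single symmetric coset of $P$ outside $L$. It follows that $G/P\cong Z_2^2$, that $T_1+T_1=P$, and that $T_0\subset L\setminus P$. So $T$ lies in two nonzero cosets of $P$, whose union is an odd coset. $\square$

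**Proof of Theorem 3.** (a) By (A.6), $A_3(T)=0$ implies $A_3(T\cup(-T))=0$. Apply (3) and Lemma 3 to $T\cup(-T)$.

(b) Paired $q$-subsets of $E_1$ have $A_3=0$, so every MA design has $A_3=0$. By (a), it has the form $E\setminus U$. This set avoids $H$ exactly when $E\cap H\subset U$, and it is paired exactly when $U$ is. Lemma 1(b) and (2) complete the argument.

(c) If $b=0$, then $H=2G$ lies in every subgroup of index two. In general, an odd coset that meets $H$ contains $2^{n-1}$ of its elements. Under either hypothesis, therefore, $E$ misses $H$ and is the preimage of an odd coset of $G/H$. Automorphisms of $G$ induce all automorphisms of $G/H$, so one of them carries $E$ to $E_1$. $\square$

**Proof of Proposition 1.** Take any paired $t$-set, and let $d'$ be the regular design given by the images in $G/H$ of its $s$ pairs. The product of the columns of $k$ pairs $\pm g_l$ is $x_{2\sum g_l}$. Its mean is 1 if $\sum g_l\in H$, and 0 otherwise. Hence $A_{2k}\ge A_k(d')$.

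If the $g_l$ are independent modulo $2G$, then (1) shows that every other product of columns has mean zero. The proposed design therefore has the stated WLP, and it has MA.

It remains to find the $g_l$. The design $d$ has rank $\min(s,a)$. Otherwise, a dependent column could be replaced by an admissible one outside the span, which would remove words and create none. So at most $b$ of the $\beta_l$ lie outside a basis chosen from among them. Append distinct unit vectors of $Z_2^b$ to these and the zero vector to the rest, and lift from $G/2G$ to $G$. If $t$ is odd, then $s<n$. As $E_1$ generates $G$, it contains a further independent element $g_{s+1}$. $\square$

**Proof of Proposition 2.** The set $G\setminus H$ consists of at most three cosets of $H$. Since $x_{g+h}=x_gx_h$ for $h\in H$, a product of an even number of columns equals either $x_h$ with $h\in H$, or $x_gx_{g'}$ with $g$ and $g'$ in different cosets. Its mean is thus 0 or 1. Products of an odd number of columns have mean 0, by Lemma 1(b).

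The sets of columns with mean product 1 form a group under symmetric difference, and the means determine the distribution of the runs. Hence the runs are uniformly distributed on an even regular fraction. Finally, $D(E_1)$ has $N/2$ factors and $N$ distinct runs, so it is the maximal even design. $\square$

**Proof of Theorem 4.** Put $u=2^n$. In each case there is an $M\in\{u^2,u^2/2\}$ such that either the design or its core has $M$ runs and $M/2-u>5M/16$ factors. For an MA regular design, Lemmas 2 and 3 with $a=0$ show that this part has the form $E\setminus U$ with $|U|=u$. By Lemma 1, it suffices to find a symmetric $u$-subset of $E_1$, over $Z_4^n$ or $Z_4^{n-1}\times Z_2$ as appropriate, with smaller $\mu_4$ than every regular choice of $U$.

For a symmetric $u$-set $U$ in an odd coset with character $\varepsilon$, put
$$V(U)=\sum_{\chi\ne1,\varepsilon}\{\hat U(\chi)^2-u\}^2.$$
By (3) and Parseval's identity, $V(U)-M\mu_4(U)$ depends only on $M$ and $u$.

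The Kerdock set of Example 2 has $V=(2u-2)u^2$, with $M=u^2$. Reducing the last entry mod 2 maps it injectively into the coset $E_1$ of $Z_4^{n-1}\times Z_2$. The character sums of the image are a subfamily of the original ones. So the image has $V\le(2u-2)u^2$, with $M=u^2/2$.

It remains to prove that $V(U)>(2u-2)u^2$ when the group is $Z_2^m$ and $M=2^m\ge u^2/2$. We use Ward's polarization idea [18]. Index the characters by $\lambda\in\{0,1\}^m$, so that $\chi_\lambda(g)=\prod_{l:g_l=1}(1-2\lambda_l)$. Then
$$\hat U(\lambda)-u=\sum_{I\ne\emptyset}(-2)^{|I|}n_I\prod_{l\in I}\lambda_l$$
with integers $n_I$. Let $\eta=2^e\ge2$ be the largest power of two dividing all values of this function. By Möbius inversion, $\eta$ divides all its coefficients. Hence $f=(\hat U-u)/\eta \bmod 2$ is a nonconstant Boolean polynomial of degree at most $e$. By the minimum distance of Reed–Muller codes [11], $f$ takes each of its two values at least $M/\eta$ times.

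Suppose that $\eta<\sqrt u$. Then $u$ and $\sqrt u$ are even multiples of $\eta$, while $\hat U$ is an odd multiple wherever $f=1$. Such characters differ from $1$ and $\varepsilon$, and they satisfy $|\hat U^2-u|\ge\eta(2\sqrt u-\eta)$. The function $\eta(2\sqrt u-\eta)^2$ is increasing for $2\le\eta\le\sqrt u/2$. Therefore
$$V\ge M\eta(2\sqrt u-\eta)^2\ge8M(\sqrt u-1)^2\ge4u^2(\sqrt u-1)^2>2u^3.$$

Suppose that $\eta\ge\sqrt u$. Then $\hat U$ is an even multiple of $\sqrt u$ at no fewer than $M/\sqrt u$ characters. This holds wherever $f=0$ if $\eta=\sqrt u$, and everywhere if $\eta>\sqrt u$. At these characters $|\hat U^2-u|\ge u$. Since $u\ge64$,
$$V\ge(M/\sqrt u-2)u^2>(2u-2)u^2.\qquad\square$$

**Proof of Theorem 5.** The matrices $P=DD'/N$ and $Q=I-P$ are orthogonal projections. The diagonal entries of $Q$ equal $\gamma=1/2-\tau$, where $\tau=q/N-1/2\in[0,1/16]$. Since
$$6A_3=N\sum_{i,j}P_{ij}^3=N^2(1-\gamma)^3-N\sum_{i\ne j}Q_{ij}^3,$$
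the theorem is equivalent to
$$\sum_{i\ne j}Q_{ij}^3\le N(\gamma^3+2\tau^3). \tag{A.9}$$
From $Q^2=Q$ we have $\sum_{j\ne i}Q_{ij}^2=\gamma(1-\gamma)$. The pairwise products of any three signs have sum at least $-1$. Summing over the columns of $D$ gives, for distinct $i,j,k$,
$$Q_{ij}+Q_{ik}+Q_{jk}\le1-\gamma. \tag{A.10}$$

Call distinct runs $i$ and $j$ *mates* if $Q_{ij}>1/3$. If $i$ had two mates $j$ and $k$, then (A.10) would give $Q_{jk}<1/3-\gamma$. The quadratic form $Q$ would then take a value below $\gamma-2/3<0$ at $e_i-e_j-e_k$, which is impossible. So the runs split into pairs of mates and single runs.

For a pair $I=\{i,i'\}$ and a run $j\notin I$, put
$$\delta_I=\gamma-Q_{ii'},\qquad p_I=2\tau+\delta_I,\qquad y_{Ij}=Q_{ij}+Q_{i'j},\qquad z_{Ij}=Q_{ij}-Q_{i'j}.$$
Then $\delta_I\ge0$ and $0\le p_I<1/6+\tau<1/4$. By (A.10), $y_{Ij}\le p_I$. Computing $\|Q(e_i-e_{i'})\|^2$ gives
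$$\sum_{j\notin I}z_{Ij}^2=2\delta_I(1-\delta_I). \tag{A.11}$$
For real $\alpha,\beta$ with sum $y$ and difference $z$, we have
$$\alpha^3+\beta^3=y(y^2+3z^2)/4=y(\alpha^2+\beta^2+z^2)/2. \tag{A.12}$$

Let $I=\{i,i'\}$ and $J=\{j,j'\}$ be distinct pairs, and let $s_{IJ}$ be the sum of the four entries of $Q$ in $I\times J$. Then $s_{IJ}\le2p_J$ and $y_{Ij}-y_{Ij'}=z_{Ji}+z_{Ji'}$. Applying the first form of (A.12) twice gives
$$\sum_{k\in I,\,l\in J}Q_{kl}^3\le\frac{s_{IJ}^3}{16}+\frac34p_I\sum_{l\in J}z_{Il}^2+\frac34p_J\sum_{k\in I}z_{Jk}^2.$$
The matrix of block sums of $P$ over the pairs is positive semidefinite. Its diagonal entries are $2p_I$ and its off-diagonal entries are $-s_{IJ}$. By the Schur product theorem, its entrywise cube is also positive semidefinite. Hence $\sum_{I\ne J}s_{IJ}^3\le8\sum_Ip_I^3$.

For a pair $I$ and a single run $j$, the second form of (A.12) gives
$$2(Q_{ij}^3+Q_{i'j}^3)\le\tfrac13(Q_{ij}^2+Q_{i'j}^2)+\tfrac32p_Iz_{Ij}^2.$$
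For distinct single runs $j$ and $k$, we have $Q_{jk}^3\le Q_{jk}^2/3$. Adding these estimates and using (A.11), we obtain
$$\sum_{i\ne j}Q_{ij}^3\le\sum_I\Bigl\{2(\gamma-\delta_I)^3+\tfrac12p_I^3+3p_I\delta_I(1-\delta_I)\Bigr\}+\sum_{j\text{ single}}\frac{\gamma(1-\gamma)}3.$$
The expression in braces equals
$$2(\gamma^3+2\tau^3)-\tfrac32\delta_I\{1-p_I(4-3\delta_I)\},$$
which is at most $2(\gamma^3+2\tau^3)$ because $p_I<1/4$. Also, $\gamma(1-\gamma)/3<\gamma^3$ because $\gamma\ge7/16$. This proves (A.9). $\square$

## References

[1] Brouwer, A. E. and Tolhuizen, L. M. G. M. (1993). A sharpening of the Johnson bound for binary linear codes and the nonexistence of linear codes with Preparata parameters. *Des. Codes Cryptogr.* **3** 95–98.

[2] Butler, N. A. (2003). Some theory for constructing minimum aberration fractional factorial designs. *Biometrika* **90** 233–238.

[3] Butler, N. A. (2003). Minimum aberration construction results for nonregular two-level fractional factorial designs. *Biometrika* **90** 891–898.

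[4] Chen, H. H. and Cheng, C.-S. (2009). Some results on $2^{n-m}$ designs of resolution IV with (weak) minimum aberration. *Ann. Statist.* **37** 3600–3615.

[5] Chen, H. and Hedayat, A. S. (1996). $2^{n-l}$ designs with weak minimum aberration. *Ann. Statist.* **24** 2536–2548.

[6] Davydov, A. A. and Tombak, L. M. (1989). Quasi-perfect linear binary codes with distance 4 and complete caps in projective geometry. *Problemy Peredachi Informatsii* **25**(4) 11–23.

[7] Deng, L.-Y. and Tang, B. (1999). Generalized resolution and minimum aberration criteria for Plackett–Burman and other nonregular factorial designs. *Statist. Sinica* **9** 1071–1082.

[8] Green, B. and Ruzsa, I. Z. (2005). Sum-free sets in abelian groups. *Israel J. Math.* **147** 157–188.

[9] Hammons, A. R., Kumar, P. V., Calderbank, A. R., Sloane, N. J. A. and Solé, P. (1994). The $Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes. *IEEE Trans. Inform. Theory* **40** 301–319.

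[10] Kneser, M. (1953). Abschätzung der asymptotischen Dichte von Summenmengen. *Math. Z.* **58** 459–484.

[11] MacWilliams, F. J. and Sloane, N. J. A. (1977). *The Theory of Error-Correcting Codes.* North-Holland, Amsterdam.

[12] Mukerjee, R. and Tang, B. (2013). A complementary set theory for quaternary code designs. *Ann. Statist.* **41** 2768–2785.

[13] Phoa, F. K. H. (2012). A code arithmetic approach for quaternary code designs and its application to (1/64)th-fractions. *Ann. Statist.* **40** 3161–3175.

[14] Phoa, F. K. H. and Xu, H. (2009). Quarter-fraction factorial designs constructed via quaternary codes. *Ann. Statist.* **37** 2561–2581.

[15] Samotij, W. and Sudakov, B. (2016). The number of additive triples in subsets of abelian groups. *Math. Proc. Cambridge Philos. Soc.* **160** 495–512.

[16] Tang, B. and Deng, L.-Y. (1999). Minimum $G_2$-aberration for nonregular fractional factorial designs. *Ann. Statist.* **27** 1914–1926.

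[17] Tang, B. and Wu, C. F. J. (1996). Characterization of minimum aberration $2^{n-k}$ designs in terms of their complementary designs. *Ann. Statist.* **24** 2549–2559.

[18] Ward, H. N. (1990). Weight polarization and divisibility. *Discrete Math.* **83** 315–326.

[19] Xu, H. (2003). Minimum moment aberration for nonregular designs and supersaturated designs. *Statist. Sinica* **13** 691–708.

[20] Xu, H. (2009). Algorithmic construction of efficient fractional factorial designs with large run sizes. *Technometrics* **51** 262–277.

[21] Xu, H. and Wong, A. (2007). Two-level nonregular designs from quaternary linear codes. *Statist. Sinica* **17** 1191–1213.

[22] Zhang, R., Phoa, F. K. H., Mukerjee, R. and Xu, H. (2011). A trigonometric approach to quaternary code designs with application to one-eighth and one-sixteenth fractions. *Ann. Statist.* **39** 931–955.
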